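\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{eg}[subsection]{Example}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\Fth}{\mathbb{F}_\theta^+}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title[Averaging in rank 2 graph algebras]
{Averaging and the Structure of Rank 2 Graph Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

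\begin{abstract}
Davidson and Yang characterized the periodic 2-graphs on one vertex,
and asserted that their C*-algebras have the form
$\rC(\bT)\otimes\fA$ with $\fA$ simple.
We obtain the centre and the simplicity of $\fA$ from the mean
ergodic theorem for matrices.
The algebra is then a mapping torus of $\fA$, and it is the asserted
tensor product when the entries of the minimal period are coprime.
In general the assertion is false.
We give a counterexample, and a necessary and sufficient condition
for the assertion to hold.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a short and elementary account of the
structure of the C*-algebra of a 2-graph $\Fth$ on one vertex.
Davidson and Yang \cite{DY} showed that a period $(a,-b)$ amounts to a
flip relation between words, and that the minimal period produces a
central unitary $W$.
Their main result states that $\ca(\Fth)\simeq\rC(\bT)\otimes\fA$,
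where $W$ generates the centre and $\fA$ is simple.

That statement cannot be proved as it stands, because it fails for a
2-graph with minimal period $(2,-2)$; see Example~\ref{E:counter}.
We prove the characterization of periodicity, the description of the
centre and the simplicity of $\fA$ with no added hypothesis.
We deduce that $\ca(\Fth)$ is the mapping torus of an automorphism
$\alpha$ of $\fA$ whose order divides $\gcd(a,b)$.
The tensor decomposition holds precisely when $\alpha$ is homotopic
to the identity, and in particular when $\gcd(a,b)=1$.

Higher rank graphs are due to Kumjian and Pask \cite{KP}, and their
periodicity has been studied in \cite{RS,DY2,CKSS,HLRS,Y2,CN}.
Brownlowe and Raeburn \cite[Appendix~A]{BR} gave a short proof of the
flip criterion.
The closest work on the C*-algebra is that of Carlsen, Kang, Shotwell
and Sims \cite{CKSS} and of Yang \cite{Y2}.
They divide out the periodicity to get an aperiodic graph over a
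quotient monoid, and rely on a groupoid model and uniqueness theorems
for such graphs.
Yang obtains an embedding into a tensor product, which is onto when
the quotient by the group of periods is torsion free.
She also reports an example showing that the embedding is the best
possible result in general.
We have not compared that example with ours, and we claim no priority
for the failure of the tensor decomposition.
Mapping tori arise for other periodic 2-graphs in \cite{PRW},
where simplicity of the fibre rests on Kishimoto's theorem on outer
automorphisms.

Our simplification comes from iterating the average of $g^*Xg$ over
the generators $g$.
The iterates of a monomial stay in a finite dimensional space, so
their means converge.
The limit is a projection onto the centre which preserves every ideal,
and both the centre and the simplicity of $\fA$ can be read off from it.
This replaces the dilation theory, atomic representations, direct
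integral and approximately inner expectations of \cite{DY}.
It also needs no quotient graph, groupoid or uniqueness theorem,
and it treats the periodic and aperiodic cases together.
Averages over unitaries were used in related settings by
Archbold \cite{Arc} and Yang \cite{Y1} to establish the Dixmier
property.

\section{Background}

Let $1\le m\le n$ with $n\ge2$, and let $\theta$ be a permutation of
$\mathbf m\times\mathbf n$, where $\mathbf m=\{1,\dots,m\}$ and
$\mathbf n=\{1,\dots,n\}$.
The unital semigroup $\Fth$ has generators
$e_1,\dots,e_m,f_1,\dots,f_n$ and relations $e_if_j=f_{j'}e_{i'}$ for
$\theta(i,j)=(i',j')$.
The degree $d(w)\in\bN_0^2$ counts the $e$'s and the $f$'s in $w$,
and $\Lambda^r$ denotes the set of words of degree $r$.
Multiplication is a bijection of $\Lambda^r\times\Lambda^s$ onto
$\Lambda^{r+s}$ \cite[\S6]{KP}.

The algebra $\ca(\Fth)$ is the universal C*-algebra generated by
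isometries $e_i,f_j$ which satisfy these relations and
$\sum e_ie_i^*=\sum f_jf_j^*=I$.
Thus
\[
 x^*y=\delta_{x,y}I\quad\text{for }x,y\in\Lambda^r,
 \qquad\text{and}\qquad \sum_{x\in\Lambda^r}xx^*=I .
\]
For arbitrary words $x,y$, we have $y^*x=\sum(y^*w)(x^*w)^*$, summed
over $w$ of degree $d(x)+d(y)$; and each of $y^*w$, $x^*w$ is zero or
a word.
So the monomials $xy^*$ span a dense $*$-subalgebra.
We write $\Z$ for the centre.
Ideals are closed and two-sided.

\subsection{The gauge action}
For $z\in\bT^2$, let $\kappa_z$ be the automorphism with
$\kappa_z(w)=z^{d(w)}w$.
Say that $X$ has degree $p\in\bZ^2$ if $\kappa_z(X)=z^pX$ for all $z$.
The map $\Phi=\int_{\bT^2}\kappa_z\,dz$ is a faithful expectation onto
the algebra $\fF$ of elements of degree $0$.
This algebra is the closure of the increasing union of the full matrix
algebras $\operatorname{span}\{xy^*:x,y\in\Lambda^{(k,k)}\}$.
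Hence $\fF$ is simple, has trivial centre, and has a faithful tracial
state $\operatorname{tr}$.
So $\omega=\operatorname{tr}\circ\,\Phi$ is a faithful state on
$\ca(\Fth)$, and
\begin{equation}\label{E:omega}
 \omega(xy^*)=\delta_{x,y}\,|\Lambda^{d(x)}|^{-1}.
\end{equation}

\subsection{Tails and periods}
A \textit{tail} is an infinite word with infinitely many letters of
each kind.
It has one initial segment of each degree, and two tails are
identified when all of these segments agree.
(Left multiplication on $\ell^2$ of the set of tails shows that
$\ca(\Fth)\ne0$.)
Let $\sigma^r$ be the map which deletes the initial segment of
degree $r$.
These maps are surjective, and $\sigma^r\sigma^s=\sigma^{r+s}$.

Write $p\in\bZ^2$ as $p_+-p_-$, where $p_\pm=(\pm p)\vee0$.
A tail $\tau$ is \textit{$p$-periodic} if
$\sigma^{p_+}\tau=\sigma^{p_-}\tau$, and
\textit{eventually $p$-periodic} if some $\sigma^r\tau$ is $p$-periodic.
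This agrees with \cite{DY}, whose integer data record the first $e$
and the first $f$ of each $\sigma^r\tau$.
Call $\Fth$ \textit{aperiodic} if some tail is eventually $p$-periodic
only for $p=0$, and \textit{periodic} otherwise.
Set
\[ H=\{p\in\bZ^2:\sigma^{p_+}=\sigma^{p_-}\}. \]
By surjectivity, $\sigma^r=\sigma^s$ if and only if $r-s\in H$.
Hence $H$ is a group.

As in \cite{CKSS}, write $x\sim y$ if $x\tau=y\tau$ for every tail
$\tau$.
This equivalence relation respects products, and
\textit{equivalent words of the same degree are equal}.

\section{Characterization of the Periods}

We begin with the combinatorial part, which recovers
\cite[Theorems~3.1 and 3.4]{DY}.
The arguments in this section are essentially known;
see \cite{DY,DY2,BR,CKSS}.

\begin{thm}\label{T:periods}
For $p\in\bZ^2$, the following are equivalent.
\begin{enumerate}
\item All tails are eventually $p$-periodic.
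\item All tails are $p$-periodic; that is, $p\in H$.
\item There is a bijection $\gamma:\Lambda^{p_+}\to\Lambda^{p_-}$
with $\gamma(x)\sim x$ for all $x$.
\end{enumerate}
If $p=(a,-b)$ with $a,b\ge1$, they are also equivalent to:
\begin{enumerate}
\item[(4)] There is a bijection $\gamma:\mathbf m^a\to\mathbf n^b$
with $e_uf_v=f_{\gamma(u)}e_{\gamma^{-1}(v)}$ for all
$u\in\mathbf m^a$ and $v\in\mathbf n^b$.
\end{enumerate}
\end{thm}

\begin{proof}
Enumerate all words as $w_1,w_2,\dots$ and put $\tau_0=w_1w_2\cdots$.
If $\tau_0$ is eventually $p$-periodic, then $w_kw_{k+1}\cdots$ is
$p$-periodic for all large $k$.
Each word begins infinitely many $w_k$.
So every initial segment of any tail $\tau$ also begins a $p$-periodic
tail, and therefore $\tau$ is $p$-periodic.
Thus (1) implies (2).
The converse is trivial.

Assume (2), and let $xy=y'x'$ with $x,x'\in\Lambda^{p_+}$ and
$y,y'\in\Lambda^{p_-}$.
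For every tail $\tau$,
\[ y\tau=\sigma^{p_+}(xy\tau)=\sigma^{p_-}(y'x'\tau)=x'\tau . \]
So $y\sim x'$.
Every $y$ and every $x'$ occurs in such a relation, and a word is
equivalent to at most one word of a given degree.
This proves (3).
Conversely, (3) lets us write any tail as $x\tau=\gamma(x)\tau$,
which gives (2).

Let $p=(a,-b)$.
Viewing $\gamma$ as a map on words, (4) says that
$x\gamma(x')=\gamma(x)x'$ for all $x,x'\in\Lambda^{p_+}$.
This follows from (3), since the two sides are equivalent and have the
same degree.
If (4) holds, factor an arbitrary tail as
\[
 \tau=x_0\gamma(x_1)\,x_2\gamma(x_3)\cdots
     =\gamma(x_0)x_1\,\gamma(x_2)x_3\cdots .
\]
Then
$\sigma^{p_+}\tau=\gamma(x_1)x_2\,\gamma(x_3)x_4\cdots
=x_1\gamma(x_2)\,x_3\gamma(x_4)\cdots=\sigma^{p_-}\tau$.
\end{proof}

\begin{cor}\label{C:H}
$\Fth$ is aperiodic if and only if $H=0$.
Otherwise $H=\bZ(a,-b)$, where $a\ge1$ and $m^a=n^b$.
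\end{cor}

\begin{proof}
The proof above shows that $\tau_0$ is eventually $p$-periodic only for
$p\in H$, which gives the first claim.
By (3), $m^{p_1}n^{p_2}=1$ for $p\in H$.
Since $n\ge2$, the map $p\mapsto p_1$ embeds $H$ in $\bZ$.
\end{proof}

We call $(a,-b)$ the \textit{minimal period}.
If $m\ge2$, then $b\ge1$.
If $m=1$, then $b=0$; a tail is determined by its sequence of $f$'s,
and left multiplication by $e_1$ applies $\theta$ to each term.
So in that case $\Fth$ is periodic and $a$ is the order of $\theta$.

\section{Averaging onto the Centre}

Define a unital positive contraction on $\ca(\Fth)$ by
\[ T(X)=\frac1{m+n}\sum_g g^*Xg , \]
where $g$ runs over the $m+n$ generators.
For $r,s\in\bN_0^2$, consider the finite dimensional space
\[ \M_{r,s}=\operatorname{span}\{xy^*:x\in\Lambda^r,\ y\in\Lambda^s\}. \]
Any $X$ equals $\sum x(x^*Xy)y^*$, summed over
$\Lambda^r\times\Lambda^s$.
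So $X\in\M_{r,s}$ exactly when the matrix $[X]=[x^*Xy]$ has scalar
entries.
Let $\M_{r,s}^+$ be the closed cone on which these scalars are
non-negative.

\begin{thm}\label{T:mean}
The means $E_N=\frac1N\sum_{k=0}^{N-1}T^k$ converge pointwise in norm
to a contractive projection $E$ of $\ca(\Fth)$ onto $\Z$.
It maps each ideal, and each cone $\M_{r,s}^+$, into itself.
\end{thm}

\begin{proof}
Let $X\in\M_{r,s}$, $x\in\Lambda^r$ and $y\in\Lambda^s$.
Given a generator $g$, refactor $gx=x'g'$ and $gy=y'g''$ with
$d(g')=d(g'')=d(g)$.
Then
\[ x^*(g^*Xg)y=g'^*(x'^*Xy')g''=\delta_{g',g''}\,x'^*Xy' . \]
Hence $T$ preserves both $\M_{r,s}$ and $\M_{r,s}^+$.

We have $\|(\id-T)E_N\|\le2/N$.
So $E_N$ is the identity on the kernel of $\id-T$, and tends to $0$ on
its range.
The kernel and range of $(\id-T)|_{\M_{r,s}}$ therefore meet only in
$0$, and they span $\M_{r,s}$ by a dimension count.
Thus the contractions $E_N$ converge on a dense subspace, and hence
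everywhere.
The limit $E$ is a projection onto the fixed points of $T$.
It preserves ideals and the cones $\M_{r,s}^+$ because $T$ does.

It remains to identify the fixed points.
Central elements are certainly fixed.
By \eqref{E:omega}, $\omega(e_iYe_k^*)=\delta_{i,k}\,\omega(Y)/m$ for
all $Y$.
Taking $Y=e_i^*Xe_k$ and summing gives
$m\,\omega(X)=\sum_i\omega(e_i^*Xe_i)$.
Likewise $n\,\omega(X)=\sum_j\omega(f_j^*Xf_j)$, and so
$\omega\circ T=\omega$.
Now if $T(X)=X$, then $T(X^*)=X^*$ and
\[ \frac1{m+n}\sum_g(Xg-gX)^*(Xg-gX)=T(X^*X)-X^*X . \]
The faithful state $\omega$ annihilates the right side.
So $X$ commutes with every $g$.
The same applies to $X^*$, whence $X\in\Z$.
\end{proof}

The last step is the standard argument for a completely positive map
with a faithful invariant state; compare \cite[\S3]{BJKW}.

If $\Fth$ is periodic, let $\gamma$ be the bijection of
Theorem~\ref{T:periods}(3) for the minimal period, and following
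\cite{DY} set
\[ W=\sum_{x\in\Lambda^{(a,0)}}\gamma(x)x^* . \]
If $\Fth$ is aperiodic, set $W=I$.
In both cases $W$ is a unitary whose degree generates $H$.

\begin{thm}\label{T:centre}
$\Z=\ca(W)$.
If $\Fth$ is periodic, the spectrum of $W$ is $\bT$.
\end{thm}

\begin{proof}
Suppose first that $\Fth$ is periodic.
For a word $w$ and $x\in\Lambda^{(a,0)}$, write $wx=x'w'$ with
$x'\in\Lambda^{(a,0)}$.
The words $\gamma(x')w'$ and $w\gamma(x)$ are equivalent and have the
same degree.
Hence
\[ Wwx=\gamma(x')w'=w\gamma(x)=wWx . \]
Multiply on the right by $x^*$ and sum to see that $W$ is central.
Its spectrum is $\bT$ because the gauge action multiplies it by every
scalar of modulus one.

Now let $\Fth$ be arbitrary.
By Theorem~\ref{T:mean}, the images of the monomials under $E$ span a
dense subspace of $\Z$.
So it suffices to show that a non-zero central $X\in\M_{r,s}^+$ lies
in $\ca(W)$.
The element $X^*X=XX^*$ is central in $\fF$, and thus is a scalar.
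After rescaling, $X$ is unitary.
Then $[X]$ is a unitary matrix with non-negative entries; that is, a
permutation matrix.
So $Xy=x$ for some $x\in\Lambda^r$ and $y\in\Lambda^s$.

As $X$ is central, $xwy=ywx$ for every word $w$.
This holds in $\Fth$ too, since distinct words of one degree have
orthogonal ranges.
Letting $w$ run through the initial segments of a tail $\tau$, we get
$x\tau=y\tau$.
Applying $\sigma^{r+s}$ gives $\sigma^s\tau=\sigma^r\tau$.
Hence the degree $r-s$ of $X$ belongs to $H$.
For a suitable $k\in\bZ$, $XW^{-k}$ is then a central element of $\fF$,
and so it is a scalar.
\end{proof}

\section{The Structure of $\ca(\Fth)$}

The central element $W-I$ is not invertible, so it generates a proper
ideal.
Let
\[ q:\ca(\Fth)\to\fA:=\ca(\Fth)/\langle W-I\rangle \]
be the quotient map.

\begin{thm}\label{T:simple}
The C*-algebra $\fA$ is simple.
\end{thm}

\begin{proof}
Let $\chi$ be the character of $\Z=\ca(W)$ with $\chi(W)=1$.
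If $\J$ is a proper ideal containing $W-I$, then
$E(\J)\subset\J\cap\Z=\ker\chi$.
So $\chi\circ E$ vanishes on the closed span $\N$ of all such ideals.
Therefore $\N$ is proper, and it is the largest proper ideal
containing $W-I$.
In particular, $\N$ is invariant under the compact group
$K=\{z\in\bT^2:\kappa_z(W)=W\}=H^\perp$.

Consider $\Psi(X)=\int_Kq(\kappa_z(X))\,dz$.
This map kills each monomial whose degree is not in $K^\perp=H$.
Any other monomial $X$ lies in some $W^k\fF$, so that
$\Psi(X)=q(X)\in q(\fF)$.
Hence $\Psi(\N)\subset q(\N)\cap q(\fF)$.
This intersection is an ideal of the simple algebra $q(\fF)$ which
does not contain $I$, so it is $0$.
If $X\in\N$ is positive, the integrand in $\Psi(X)=0$ is positive and
continuous, and thus $q(X)=0$.
So $\ker q=\N$, which is a maximal ideal.
\end{proof}

In the aperiodic case $\fA=\ca(\Fth)$, while in the periodic case the
centre is non-trivial.
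So we recover the following result of \cite{KP,RS}.

\begin{cor}
Aperiodicity of $\Fth$ is equivalent to simplicity of $\ca(\Fth)$.
\end{cor}

The algebra called $\fA$ in \cite{DY} is the range of a representation
sending $W$ to $I$.
By Theorem~\ref{T:simple}, it is isomorphic to ours.

\subsection{The mapping torus}
Let $\Fth$ have minimal period $(a,-b)$.
Put $c=\gcd(a,b)$, and choose integers $k,l$ with $lb-ka=c$.
For real $t$, let $\beta_t$ be the gauge automorphism given by
\[ \beta_t(e_i)=e^{2\pi\mathrm{i}kt/c}e_i,\qquad
   \beta_t(f_j)=e^{2\pi\mathrm{i}lt/c}f_j . \]
Since $W$ has degree $(-a,b)$, we have
$\beta_t(W)=e^{2\pi\mathrm{i}t}W$.
So $q_t=q\beta_t$ maps onto $\fA$ with kernel
$\langle W-e^{2\pi\mathrm{i}t}I\rangle$.
Also $\beta_1$ induces an automorphism $\alpha$ of $\fA$ with
$q_1=\alpha q_0$, and $\alpha^c=\id$ because $\beta_c=\id$.
Its mapping torus is
\[ M_\alpha=\{F\in\rC([0,1],\fA):F(1)=\alpha(F(0))\}. \]
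Homotopy of automorphisms refers to the topology of pointwise norm
convergence.
The first half of the next proof is the usual way of recognizing an
induced algebra; compare \cite[Theorem~3.2]{PRW}.

\begin{thm}\label{T:main}
Suppose that $\Fth$ has minimal period $(a,-b)$.
Then $\ca(\Fth)\simeq M_\alpha$.
Moreover, the following are equivalent.
\begin{enumerate}
\item $\alpha$ is homotopic to the identity.
\item $\ca(\Fth)\simeq\rC(\bT)\otimes\fA$.
\item $\ca(\Fth)\simeq\rC(\bT)\otimes\fB$ for some simple
C*-algebra $\fB$.
\end{enumerate}
These conditions hold whenever $\gcd(a,b)=1$.
\end{thm}

\begin{proof}
Define $\varphi:\ca(\Fth)\to M_\alpha$ by $\varphi(X)(t)=q_t(X)$.
An irreducible representation sends $W$ to a scalar, and so factors
through some $q_t$.
Thus $\varphi$ is injective.
Let $F\in M_\alpha$ and $\varepsilon>0$.
For each $X$, the number $\|q_t(X)-F(t)\|$ is a continuous function of
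$e^{2\pi\mathrm{i}t}$, and we can make it vanish at any given point by
the choice of $X$.
So there are $X_1,\dots,X_N$ and an open cover $U_1,\dots,U_N$ of $\bT$
such that the function for $X_j$ is less than $\varepsilon$ on $U_j$.
If $h_1,\dots,h_N$ is a subordinate partition of unity, then
$\|\varphi(\sum h_j(W)X_j)-F\|\le\varepsilon$.
Hence $\varphi$ is onto.

A path $\alpha_t$ from $\id$ to $\alpha$ gives an isomorphism
$F\mapsto(t\mapsto\alpha_t(F(t)))$ of $M_{\id}=\rC(\bT)\otimes\fA$ onto
$M_\alpha$.
So (1) implies (2), which implies (3) by Theorem~\ref{T:simple}.
If $c=1$, then $\alpha=\id$ and all three hold.

Finally, let $\psi:\ca(\Fth)\to\rC(\bT,\fB)$ be an isomorphism with
$\fB$ simple.
By Theorem~\ref{T:centre}, $\psi(W)$ generates the centre $\rC(\bT)$
and has spectrum $\bT$.
So it is a homeomorphism of $\bT$, and after a change of variable we
may suppose that $\psi(W)(z)=z$.
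The surjection $X\mapsto\psi(X)(e^{2\pi\mathrm{i}t})$ then annihilates
the maximal ideal $\ker q_t$, and so has the same kernel as $q_t$.
It follows that $\mu_t(B)=q_t(\psi^{-1}(1\otimes B))$ is an isomorphism
of $\fB$ onto $\fA$.
It is continuous in $t$, and $\mu_1=\alpha\mu_0$.
Thus $\mu_t\mu_0^{-1}$ is a path from $\id$ to $\alpha$.
\end{proof}

We finish by showing that these conditions can fail.
Here we use one outside result.
If a finite directed graph has no sinks or sources and has vertex
matrix $A$, then $K_0$ of its C*-algebra is
$\operatorname{coker}(I-A^t)$, with the vertex projections
corresponding to the standard basis vectors \cite[Chapter~7]{Rae}.

\begin{eg}\label{E:counter}
This is a three letter variant of the square algebra of \cite{DY}.
Take $m=n=3$.
Let $i\mapsto i'$ interchange $1$ and $2$ and fix $3$, and impose the
relations
\[ e_if_j=f_{i'}e_j . \]
Then
\[
 e_ie_kf_jf_l=e_if_{k'}e_jf_l=f_{i'}e_{k'}f_{j'}e_l=f_{i'}f_ke_{j'}e_l .
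\]
So Theorem~\ref{T:periods}(4) holds for $(2,-2)$, with the involution
$\gamma(ik)=i'k$.
It fails for $(1,-1)$, where it would require both $\gamma(i)=i'$ and
$\gamma^{-1}(j)=j$.
The minimal period is therefore $(2,-2)$.

Let $V=\sum f_je_j^*$.
This is a unitary with $f_j=Ve_j$, and the commutation relations are
equivalent to $e_iV=Ve_{i'}$.
So $\ca(\Fth)$ is universal for three Cuntz isometries $e_i$ and a
unitary $V$ satisfying this identity.
Since $f_{i'}f_k=V^2e_ie_k$, we have $W=V^2$.
Hence $\fA$ is obtained by adding the relation $V^2=I$.
In $\fA$, put
\[
 P_\pm=\frac{I\pm V}2,\qquad s_1=e_3,\qquad
 s_2=\frac{e_1+e_2}{\sqrt2},\qquad s_3=\frac{e_1-e_2}{\sqrt2}.
\]
The relations now say that the $s_i$ are Cuntz isometries, that $P_\pm$
are complementary projections commuting with $s_1$ and $s_2$, and that
$s_3P_\pm=P_\mp s_3$.
The six partial isometries $s_iP_\pm$ thus have initial projections
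$P_\pm$, and
\[ P_\pm=s_1P_\pm s_1^*+s_2P_\pm s_2^*+s_3P_\mp s_3^* . \]
These are the Cuntz--Krieger relations of the graph with vertex matrix
$\left[\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right]$.
Conversely, any Cuntz--Krieger family $\{P_\pm,t_{i,\pm}\}$ for this
graph yields our relations on setting $s_i=t_{i,+}+t_{i,-}$.
So $\fA$ is the C*-algebra of this graph, and
\[ K_0(\fA)=\bZ^2/\bZ(1,1)\simeq\bZ,
   \quad\text{with generator }[P_+]=-[P_-]. \]

In the definition of $\beta_t$, take $k=0$ and $l=1$.
Then $\alpha$ fixes each $e_i$ and sends $V$ to $-V$.
It interchanges $P_+$ and $P_-$, and so acts as $-1$ on $K_0(\fA)$.
Hence $\alpha$ is not homotopic to the identity, and
\textit{$\ca(\Fth)$ is not isomorphic to $\rC(\bT)\otimes\fB$ for any
simple $\fB$}.

This can be confirmed without Theorem~\ref{T:main}.
Our presentation shows that $\ca(\Fth)=\cO_3\rtimes\bZ$.
The sequence $K_0(\cO_3)\to K_0(\cO_3\rtimes\bZ)\to K_1(\cO_3)$ is exact
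\cite{PV}, and its outer terms are $\bZ/2\bZ$ and $0$ \cite{Cun}.
So $K_0(\ca(\Fth))$ is finite.
But every simple quotient of $\rC(\bT)\otimes\fB$ is isomorphic to $\fB$.
A tensor decomposition would force $\fB\simeq\fA$, and then $\bZ$ would
be a direct summand of this finite group.
\end{eg}

\begin{rem}
The proof of \cite[Corollary~5.11]{DY} treats a family of
representations $\rho_z$, $z\in\bT$, as having the common range $\fA$.
What is shown there is that $\rho_z$ is unitarily equivalent to a
representation with range $\fA$, and the equivalence depends on a
choice of $b$th root of $z$.
These identifications need not match up after a full turn around the
circle.
The homotopy class of $\alpha$ is the obstruction to repairing them.
\end{rem}

\end{document}
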